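\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Charney--Davis Inequality for $3$-Manifolds]{The Charney--Davis Inequality for Locally Flag and Piecewise Spherical $3$-Manifolds}
\author{Claude}
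\date{Autonomous unpublished manuscript}

\begin{abstract}
Charney and Davis conjectured a sign for the Gauss--Bonnet curvature of the cone over a CAT(1) piecewise spherical sphere. We prove their conjecture for all $3$-dimensional triangulations whose edges have length at least $\pi/2$. The result holds for every closed connected $3$-manifold, and the curvature bound is only needed locally. As a first step, we show by an elementary argument that $f_1\geq 5f_0-16$ if all vertex links are flag.
\end{abstract}

\maketitle

\section{Introduction}
The sign of the Euler characteristic of a nonpositively curved manifold is a classical theme that connects differential geometry with geometric group theory and the enumeration of faces. According to a conjecture attributed to Hopf, a closed $2n$-manifold $N$ of nonpositive curvature satisfies $(-1)^n\chi(N)\geq 0$. In 1995, Charney and Davis \cite{CD} studied this conjecture for piecewise Euclidean manifolds. In that setting the link $\Delta$ of a vertex is a piecewise spherical complex, and the vertex contributes
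\begin{equation}\label{eq:kappa}
\kappa(\Delta)=\sum_{F\in\Delta}(-1)^{\dim F+1}\alpha(F)
\end{equation}
to $\chi(N)$, where $\alpha(F)$ is the exterior angle of $F$ and $\alpha(\emptyset)=1$ (see \cite{CMS}). Nonpositive curvature means that all links are CAT(1). This led them to the following local version of Hopf's conjecture.

\begin{conj}[Charney--Davis]\label{conj:CD}
If $\Delta$ is a CAT(1) piecewise spherical homology sphere of dimension $2n-1$, then $(-1)^n\kappa(\Delta)\geq 0$.
\end{conj}

The case $n=1$ is immediate. The best known special case is that of a triangulation whose edges all have length $\pi/2$. Such a complex is CAT(1) if and only if it is flag, and the conjecture becomes an inequality for face numbers \cite[Conjecture D]{CD}. Davis and Okun \cite{DO} proved this inequality for $n=2$ by means of $\ell^2$-homology, and Choi \cite{Choi} recently proved it for all $n$. Our first result shows that for $n=2$ only the vertex links have to be flag.

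\begin{thm}\label{thm:flag}
Let $\Delta$ be a triangulation of a closed connected $3$-manifold whose vertex links are flag. Then $f_1(\Delta)\geq 5f_0(\Delta)-16$.
\end{thm}

The proof uses little more than Euler's formula for plane graphs. In particular, it is independent of \cite{Choi,DO}.

We say that a piecewise spherical simplicial complex has \emph{long edges} if all of its edges have length at least $\pi/2$. For these complexes, Moussong's lemma \cite{Moussong} turns the CAT(1) property into an explicit condition on the edge lengths. They include the nerves of all Coxeter groups. Conjecture~\ref{conj:CD} is known for two kinds of $3$-spheres with long edges. If the underlying complex is flag, then Schl\"afli's formula reduces it to the case of edge length $\pi/2$ (see \cite{CD,CMS}). If every edge length has the form $\pi-\pi/m$ with an integer $m\geq 2$, then $\kappa(\Delta)$ is the Euler characteristic of a Coxeter group, and its nonnegativity follows from a theorem of Okun and Schreve \cite{OS}. For other lengths there is no such group. For the same reason, the recently announced proof of the Singer conjecture in dimension four \cite{OpenAI}, which gives $\chi(N)\geq 0$, does not control the contribution of a single vertex. Our main result settles the $3$-dimensional conjecture for all complexes with long edges.

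\begin{thm}\label{thm:main}
Let $\Delta$ be a piecewise spherical triangulation of a closed connected $3$-manifold. If $\Delta$ has long edges and is locally CAT(1), then $\kappa(\Delta)\geq 0$.
\end{thm}

Note that there is no assumption on the homology of $\Delta$, and that closed geodesics of length less than $2\pi$ are allowed. As the hypothesis passes to coverings, the bound improves to $\kappa(\Delta)\geq 1-1/|\pi_1(\Delta)|$ (Corollary~\ref{cor:cover}). We do not treat shorter edges or higher dimensions, where Conjecture~\ref{conj:CD} remains open.

To prove Theorem~\ref{thm:main}, we shrink the edges towards length $\pi/2$. Whenever a vertex link is about to lose the CAT(1) property, we cut the triangulation open and insert two tetrahedra. One such operation may force many others, and some of them increase $\kappa$. The main point is to bound their total effect (Theorem~\ref{thm:surgery}). The process ends with boundaries of $4$-simplices and with complexes covered by Theorem~\ref{thm:flag}.

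Section~\ref{sec:prelim} collects the facts on triangulations, exterior angles and curvature bounds that we need. Theorem~\ref{thm:flag} is proved in Section~\ref{sec:flag}, and Theorem~\ref{thm:main} in Section~\ref{sec:long}.

\section{Preliminaries}\label{sec:prelim}

We start by fixing notation and recalling some spherical geometry.

\subsection{Simplicial complexes and $3$-manifolds}
All simplicial complexes are finite and contain the empty face. We write $V(\Delta)$ for the vertex set of a complex $\Delta$, $f_i(\Delta)$ for the number of its $i$-dimensional faces, and $\Delta[A]$ for the subcomplex of all faces contained in a set $A$. Sets such as $\{x,y,z\}$ are abbreviated to $xyz$. The \emph{link} of a face $F$ is
\[
\link_\Delta(F)=\{G\in\Delta \mid G\cap F=\emptyset,\ G\cup F\in\Delta\}.
\]
A \emph{clique} is a set of pairwise adjacent vertices, and $\Delta$ is \emph{flag} if all of its cliques are faces. The $3$-element subsets of a clique are called its \emph{triangles}, whether or not they are faces.

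Suppose that $\Delta$ triangulates a closed $3$-manifold. Then its vertex links are $2$-spheres, its edge links are cycles, and
\begin{equation}\label{eq:DS}
f_2(\Delta)=2f_3(\Delta),\qquad f_3(\Delta)=f_1(\Delta)-f_0(\Delta).
\end{equation}
If $\Delta$ contains the boundary $\partial U$ of a simplex $U$ with five vertices, then $\partial U$ is a connected component of $\Delta$.

\subsection{Spherical simplices and exterior angles}
A \emph{weighted complex} is a simplicial complex with a number $c_e\in[0,1)$ assigned to each edge $e$. The \emph{length} of $e$ is $\ell_e=\arccos(-c_e)\in[\pi/2,\pi)$. For a clique $U$, let $C_U$ be the symmetric matrix with off-diagonal entries $c_{uw}$ ($u,w\in U$) and zero diagonal. Let $\rho(U)$ be its largest eigenvalue, and put $G_U=I-C_U$. By the Perron--Frobenius theorem, $\rho(U)$ is nondecreasing in the weights and in $U$. We call $U$ \emph{spherical} if $\rho(U)<1$. This means that $G_U$ is the Gram matrix of a spherical simplex with edge lengths $\ell_e$. A triangle is spherical if and only if its perimeter is less than $2\pi$.

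If $\rho(U)\leq 1$, let $X=(X_u)_{u\in U}$ be a centered Gaussian vector with covariance matrix $G_U$, and put
\[
\alpha(U)=\PP(X_u>0\text{ for all }u\in U).
\]
This number depends continuously on the weights. For spherical $U$ it is the \emph{exterior angle} of the simplex, that is, the normalized volume of its dual cone. If $\rho(U)=1$, then $G_U$ has a nonzero nonnegative null vector, and so $\alpha(U)=0$. We also put $\alpha(U)=0$ if $\rho(U)>1$. For a connected weighted complex, $\kappa$ is defined by \eqref{eq:kappa}.

Let $T\subseteq U$, and assume that $T$ and all sets $T\cup\{u\}$ with $u\in U$ are spherical. We write $G_{U/T}$ for the Schur complement of $G_T$ in $G_U$, rescaled to have unit diagonal. It is positive definite if and only if $U$ is spherical. In that case it is the Gram matrix of the link of $T$ in the simplex $U$, whose exterior angle we denote by $\alpha(U/T)$. Since $G_T^{-1}=\sum_{k\geq 0}C_T^k$ has nonnegative entries, the off-diagonal entries of $G_{U/T}$ are nonpositive. Thus links have long edges as well.

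The following properties are standard.

\begin{lem}\label{lem:angles}
Let $U$ be a clique with $\rho(U)\leq 1$.
\begin{enumerate}
\item[(1)] We have $\alpha(u)=1/2$ and $\alpha(uw)=(\pi-\ell_{uw})/(2\pi)$ for distinct $u,w\in U$.
\item[(2)] We have $\sum_{T\subseteq U}(-1)^{|T|}\alpha(T)=\alpha(U)$.
\item[(3)] If $U$ is spherical and $e\subseteq U$ is an edge, then
\[
\frac{\partial\alpha(U)}{\partial\ell_e}=-\frac{1}{2\pi}\,\alpha(U/e).
\]
Moreover, $\alpha(U)\leq\frac12\alpha(U\setminus\{u\})$ for all $u\in U$.
\item[(4)] Let $U$ be spherical and $T\subseteq U$. For $u\in U\setminus T$ we can write $X_u=\sigma_u(Y_u-h_u)$, where $\sigma_u>0$ is a constant, $h_u$ is a nonnegative linear combination of $(X_t)_{t\in T}$, and $Y$ is a centered Gaussian vector with covariance matrix $G_{U/T}$ that is independent of $(X_t)_{t\in T}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is plane geometry. By inclusion-exclusion, the sum in (2) is the probability that no $X_u$ is positive, and $-X$ has the same distribution as $X$. The formula in (3) is Schl\"afli's formula for the dual simplex; see \cite{Milnor}, or \cite{Plackett} for the Gaussian form. The inequality follows by lowering the weights of all edges at $u$ to zero. Part (4) is linear regression on $(X_t)_{t\in T}$, and the signs come from the nonnegativity of $G_T^{-1}$.
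\end{proof}

\subsection{Curvature bounds}
A piecewise spherical complex is locally CAT(1) if and only if all of its vertex links are CAT(1) \cite[Chapter II.5]{BH}. By Moussong's lemma, a complex with long edges is CAT(1) if and only if all of its spherical cliques are faces (see \cite{Moussong} or \cite[Appendix I]{Davis}). We will only use the following consequence of these facts.

\begin{dfn}
Let $\Delta$ be a weighted triangulation of a closed $3$-manifold. A \emph{gap} of $\Delta$ is a clique $W\notin\Delta$ with four vertices such that at least three triangles of $W$ are faces. We call $\Delta$ \emph{admissible} if $\rho(F)\leq 1$ for all faces $F$ and $\rho(W)\geq 1$ for all gaps $W$.
\end{dfn}

Every complex as in Theorem~\ref{thm:main} is admissible. Indeed, any three triangles of a gap $W$ have a common vertex $v$. If these three are faces, then $W\setminus\{v\}$ is a clique, but not a face, of $\link_\Delta(v)$. Hence $G_{W/v}$ is not positive definite, and $W$ is not spherical.

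\section{Locally flag triangulations}\label{sec:flag}
This section contains the proof of Theorem~\ref{thm:flag}. For any simplicial complex $\Gamma$ we put
\[
\kappa_0(\Gamma)=\sum_{F\in\Gamma}\left(-\tfrac12\right)^{|F|}.
\]
This is the value of \eqref{eq:kappa} when all weights are zero. If $\Delta$ triangulates a closed $3$-manifold, then \eqref{eq:DS} gives
\begin{equation}\label{eq:gamma}
16\,\kappa_0(\Delta)=f_1(\Delta)-5f_0(\Delta)+16.
\end{equation}
Taking the cone over a complex multiplies $\kappa_0$ by $1/2$, and for a vertex $w\notin A$ we have
\begin{equation}\label{eq:add}
\kappa_0(\Delta[A\cup\{w\}])=\kappa_0(\Delta[A])-\tfrac12\,\kappa_0(\link_\Delta(w)[A]).
\end{equation}

We will exhaust $\Delta$ by induced subcomplexes on which $\kappa_0$ is nonnegative. The next lemma is the numerical form of a vanishing theorem for planar complexes in \cite{DO}. We include its short direct proof.

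\begin{lem}\label{lem:planar}
Let $\Sigma$ be a flag $2$-sphere. Then $\kappa_0(\Sigma)=0$, and $\kappa_0(\Lambda)\leq 0$ for every induced subcomplex $\Lambda$ of $\Sigma$ that has two nonadjacent vertices.
\end{lem}

\begin{proof}
Suppose first that $\Lambda$ is connected. Its graph is a connected plane graph with at least three vertices, so each region has a boundary walk of length at least three. Every $3$-cycle bounds a $2$-face of $\Lambda$, and $\Lambda$ is not a simplex. Hence the regions of length three are exactly the $2$-faces of $\Lambda$. If there are $q$ other regions, then $2f_1\geq 3f_2+4q$ and $f_0-f_1+f_2+q=2$. It follows that
\[
8\,\kappa_0(\Lambda)=8-4f_0+2f_1-f_2=3f_2+4q-2f_1\leq 0,
\]
with equality for $\Lambda=\Sigma$.

Now let $\Lambda$ have components $\Lambda_1,\ldots,\Lambda_k$ with $k\geq 2$. Each $\Lambda_i$ is a nonempty simplex or is covered by the first case, so $\kappa_0(\Lambda_i)\leq 1/2$. Thus $\kappa_0(\Lambda)=\sum_i\kappa_0(\Lambda_i)-(k-1)\leq 0$.
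\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $V=V(\Delta)$. We say that a vertex $w$ is \emph{attached} to a set $A\subseteq V$ if $A$ contains two vertices of $\link_\Delta(w)$ that are not adjacent in this link. This holds, in particular, if $w$ has at least four neighbors in $A$. By \eqref{eq:add} and Lemma~\ref{lem:planar},
\begin{equation}\label{eq:attached}
\kappa_0(\Delta[A\cup\{w\}])\geq\kappa_0(\Delta[A])\quad\text{if $w$ is attached to $A$.}
\end{equation}

Call $A$ \emph{good} if $\kappa_0(\Delta[A])\geq 0$ and some vertex is attached to $A$. The union of two adjacent facets $uxyz$ and $wxyz$ is good. Indeed, $x$ has four neighbors in it. Moreover, $\kappa_0$ equals $1/16$ on the first facet, and adding $w$ either subtracts $1/16$ or falls under \eqref{eq:attached}.

Let $A$ be an inclusion-maximal good set. By \eqref{eq:gamma}, it is enough to show that $A=V$. Suppose that $A\neq V$. By \eqref{eq:attached}, all vertices attached to $A$ belong to $A$. If a vertex and all of its neighbors lie in $A$, then each of these neighbors has at least four neighbors in $A$, and so is attached to $A$. As $\Delta$ is connected, there is therefore a vertex $v\in A$ that is attached to $A$ and has a neighbor outside $A$. Put
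\[
\Sigma=\link_\Delta(v),\qquad S=V(\Sigma)\setminus A,\qquad B=A\cup S.
\]
We will reach a contradiction by showing that $B$ is good.

A \emph{chord} is an edge of $\Delta$ that joins two vertices of $\Sigma$ but does not belong to $\Sigma$. Consider the graph formed by the chords inside $S$, and let $S_1,\ldots,S_k$ be the vertex sets of those components that contain an edge. We claim that every face $F\in\Delta[B]$ that meets $S$ and does not lie in the cone $v*\Sigma$ is contained in some $S_i$.

A vertex $s\in S$ is not attached to $A$, and it is adjacent to $v$. Hence every other neighbor $a\in A$ of $s$ satisfies $sva\in\Delta$, that is, $sa\in\Sigma$. So no chord joins $S$ to $A$. Since $v\notin F$, we also obtain $F\subseteq V(\Sigma)$. As $\Sigma$ is flag and $F\notin\Sigma$, the face $F$ contains a chord $xy$. Let $z$ be another vertex of $F$. If neither $xz$ nor $yz$ were a chord, then $vxy$ would be a clique of the flag complex $\link_\Delta(z)$, which would imply $xy\in\Sigma$. Hence the chords in $F$ form a connected graph on all of $F$, and the claim follows.

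The claim yields
\begin{align*}
\kappa_0(\Delta[B])-\kappa_0(\Delta[A])
={}&\tfrac12\bigl(\kappa_0(\Sigma)-\kappa_0(\Sigma[A])\bigr)\\
&+\sum_{i=1}^k\Bigl(\kappa_0(\Delta[S_i\cup\{v\}])-\tfrac12\kappa_0(\Sigma[S_i])\Bigr).
\end{align*}
Each of the complexes $\Sigma[A]$ and $\Sigma[S_i]$ has two nonadjacent vertices. By Lemma~\ref{lem:planar}, it remains to check that $\kappa_0(\Delta[S_i\cup\{v\}])\geq 0$. List the elements of $S_i$ as $s_1,s_2,\ldots$ so that every $s_j$ with $j\geq 2$ is joined by a chord to an earlier element $s$. Then $v$ and $s$ are nonadjacent vertices of $\link_\Delta(s_j)$, so $s_j$ is attached to $\{v,s_1,\ldots,s_{j-1}\}$. Now \eqref{eq:attached} gives
\[
\kappa_0(\Delta[S_i\cup\{v\}])\geq\kappa_0(\Delta[\{v,s_1\}])=\tfrac14 .
\]
Thus $B$ is good, contrary to the choice of $A$.
\end{proof}

\section{Triangulations with long edges}\label{sec:long}
We now turn to Theorem~\ref{thm:main}. For a weighted complex $\Delta$ and $t\in[0,1]$, let $\Delta_t$ be the same complex with weights $tc_e$. Passing from $\Delta$ to $\Delta_t$ multiplies $\rho$ by $t$. The first lemma rests on the variational formula for $\kappa$ from \cite{CD,CMS}.

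\begin{lem}\label{lem:shrink}
Let $\Delta$ be connected and admissible.
\begin{enumerate}
\item[(1)] If $\Delta=\partial U$ is the boundary of a $4$-simplex, then $\kappa(\Delta)\geq 2\alpha(U)$.
\item[(2)] Otherwise, let $t_0$ be the maximum of $1/\rho(W)$ over all gaps $W$, with $t_0=0$ if there are none. Then $\Delta_{t_0}$ is admissible and $\kappa(\Delta)\geq\kappa(\Delta_{t_0})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t<1$ all faces of $\Delta_t$ are spherical. Let $\theta_e$ be the total length of the cycle $\link_{\Delta_t}(e)$. By Lemma~\ref{lem:angles}(1), we have $\sum_{F\supseteq e}(-1)^{|F|}\alpha(F/e)=1-\theta_e/(2\pi)$. Hence Lemma~\ref{lem:angles}(3) gives
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\kappa(\Delta_t)=\frac1{4\pi^2}\sum_e(\theta_e-2\pi)\frac{d\ell_e}{dt},
\qquad\text{where }\frac{d\ell_e}{dt}\geq 0.
\end{equation}
Links have long edges. So $\theta_{uv}<2\pi$ is only possible if the link of $uv$ is a $3$-cycle, say on $x,y,z$, and the clique $uvxyz$ is spherical in $\Delta_t$.

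(1) If $\rho(U)\leq 1$, then $\kappa(\Delta)=2\alpha(U)$ by Lemma~\ref{lem:angles}(2). If $\rho(U)>1$, then $\alpha(U)=0$. In this case $\kappa(\Delta_t)$ vanishes at $t=1/\rho(U)$, and it is nondecreasing for larger $t$ by \eqref{eq:derivative}.

(2) The complex $\Delta_t$ is admissible for all $t\in[t_0,1]$. Suppose that $\theta_{uv}<2\pi$ for some $t\in(t_0,1)$, and let $x,y,z$ be as above. The cliques $uxyz$ and $vxyz$ are spherical, and each of them has three triangles in $\Delta$. They cannot be gaps, so they are faces. Then $\Delta$ is the boundary of $uvxyz$, which we excluded. Hence \eqref{eq:derivative} is nonnegative on $(t_0,1)$.
\end{proof}

In general, one cannot shrink any further.

\begin{exmp}
Let $\Delta$ be the join of a $3$-cycle with long edges and perimeter $2\pi$ and an $m$-cycle, where $m\geq 5$. Give all other edges the length $\pi/2$. Then $\Delta$ is CAT(1) and $t_0=1$. Since $\kappa$ is multiplicative under orthogonal joins, we have $\kappa(\Delta)=0$, so Theorem~\ref{thm:main} is sharp. On the other hand, $\kappa(\Delta_0)=(4-m)/16$ is negative.
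\end{exmp}

To continue, we change the triangulation. Let $\Delta$ be a weighted triangulation of a closed $3$-manifold, not necessarily connected, and let $W$ be a gap. Exactly one of the following operations applies.

\begin{enumerate}
\item[(O1)] Suppose that a triangle $M=W\setminus\{v\}$ of $W$ is not a face. The cycle $\partial M$ divides $\link_\Delta(v)$ into two discs $D'$ and $D''$. Replace the cone $v*\link_\Delta(v)$ by the union of the cones $v'*(D'\cup\{M\})$ and $v''*(D''\cup\{M\})$, where $v'$ and $v''$ are two copies of $v$.
\item[(O2)] Suppose that all triangles of $W$ are faces. Cut $\Delta$ along the two-sided sphere $\partial W$, and fill each of the two resulting boundary spheres with a tetrahedron.
\end{enumerate}

Operation (O1) replaces a ball by a ball with the same boundary. Operation (O2) undoes a connected sum or a handle addition, as in Walkup's work \cite{Walkup}. It produces a simplicial complex because $\partial W$ is an induced subcomplex. In both cases we obtain a triangulation $\Delta'$ of a closed $3$-manifold. The projection $V(\Delta')\to V(\Delta)$ sends edges to edges, and we use it to pull back the weights. A \emph{lift} of a clique $U$ of $\Delta$ is a clique of $\Delta'$ that projects onto $U$. We write $\bar\kappa$ for the sum of $\kappa$ over all connected components.

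\begin{lem}\label{lem:operations}
Let $\Delta'$ be obtained from $\Delta$ by the operation at a gap $W$.
\begin{enumerate}
\item[(1)] Every subset of $W$ has a lift, and all of these lifts are faces. The set $W$ has exactly two lifts.
\item[(2)] A clique $U\not\subseteq W$ has at most one lift, and $U$ is a face if and only if it has a lift that is a face. If all triangles of $U$ have lifts, then so does $U$.
\item[(3)] Suppose that $\rho(W)\leq 1$. For (O1) we have
\[
\bar\kappa(\Delta')-\bar\kappa(\Delta)=2\alpha(W)-2\alpha(M).
\]
For (O2) this difference is $2\alpha(W)$ if the number of components increases, and $2\alpha(W)-1$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The subcomplex of $\Delta'$ induced on the vertices over $W$ consists of two tetrahedra. They meet in $M$ for (O1) and are disjoint for (O2). This proves (1).

By construction, the other faces of $\Delta'$ correspond bijectively to the faces of $\Delta$ that are not contained in $W$. Let $p\in U\setminus W$. The vertex $p$ and each edge $pu$ with $u\in U$ have a unique lift. This determines the only copy of each $u\in U$ that can occur in a lift of $U$. If all triangles $puw$ of $U$ have lifts, then these copies are pairwise adjacent. This proves (2).

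For (3), we compare the contributions of the nonempty faces over $W$, using Lemma~\ref{lem:angles}(2). For (O1) they sum to $\alpha(M)-1$ in $\Delta$ and to $2\alpha(W)-\alpha(M)-1$ in $\Delta'$. For (O2) they sum to $-1$ in $\Delta$ and to $2\alpha(W)-2$ in $\Delta'$. A new component contributes $1$ through its empty face.
\end{proof}

An operation can create new gaps, and these may be spherical. Applying (O2) to them can increase $\bar\kappa$. To bound this increase we need an inequality for cliques with five vertices.

\begin{lem}\label{lem:five}
Let $U=uvxyz$ be a clique such that $uvxy$, $uvxz$ and $uvyz$ are spherical. Then
\[
\frac{\alpha(uvxy)}{\alpha(uvx)}+\frac{\alpha(uvxz)}{\alpha(uvx)}+\frac{\alpha(uvyz)}{\alpha(uvy)}\leq 1+\frac{2\alpha(U)}{\alpha(uvx)}.
\]
\end{lem}

\begin{proof}
Let $\beta_{xy}\in[\pi/2,\pi)$ be the length of the edge $xy$ in the link of $uv$ in the simplex $uvxy$. Define $\beta_{xz}$ and $\beta_{yz}$ in the same way. Apply Lemma~\ref{lem:angles}(4) to $uv\subseteq uvxy$, and condition on positive values of $X_u$ and $X_v$. Then $h_x$ and $h_y$ are nonnegative constants. The correlation of $Y_x$ and $Y_y$ is nonpositive, so $\PP(Y_y>0\mid Y_x=s)$ is nonincreasing in $s$. Therefore
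\[
\PP(Y_y>h_y\mid Y_x>h_x)\leq\PP(Y_y>0\mid Y_x>0)=1-\beta_{xy}/\pi .
\]
Averaging over $X_u$ and $X_v$, we obtain
\begin{equation}\label{eq:ratio}
\frac{\alpha(uvxy)}{\alpha(uvx)}\leq 1-\frac{\beta_{xy}}{\pi}.
\end{equation}
The same holds for every ordered pair of elements of $xyz$. If $U$ is not spherical, then $\beta_{xy}+\beta_{xz}+\beta_{yz}\geq 2\pi$, and the lemma follows by adding three of these inequalities.

Now let $U$ be spherical. By \eqref{eq:ratio} for the pair $(y,z)$, it suffices to show that
\begin{equation}\label{eq:exactlyone}
\frac{\alpha(uvxy)+\alpha(uvxz)-2\alpha(U)}{\alpha(uvx)}\leq\frac{\beta_{yz}}{\pi}.
\end{equation}
The left-hand side is the probability that exactly one of $X_y$ and $X_z$ is positive, given that $X_u$, $X_v$ and $X_x$ are positive. Apply Lemma~\ref{lem:angles}(4) to $uv\subseteq U$, and again condition on positive values of $X_u$ and $X_v$. For $w\in\{y,z\}$ write $Y_w=\tau_wZ_w-b_wY_x$, where $\tau_w>0$ and $b_w\geq 0$. Here $Z_y$ and $Z_z$ are standard normal, independent of $Y_x$, and have nonpositive correlation.

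Let $g(k,l)$ be the probability that exactly one of the events $Z_y>k$ and $Z_z>l$ occurs. If $\varphi$ denotes the standard normal density, then for $k,l\geq 0$ we have
\[
\frac{\partial g}{\partial k}=\varphi(k)\bigl(2\,\PP(Z_z>l\mid Z_y=k)-1\bigr)\leq 0,
\]
and likewise $\partial g/\partial l\leq 0$. Given $Y_x=s\geq 0$, the probability that exactly one of $Y_y>h_y$ and $Y_z>h_z$ occurs is thus
\[
g\Bigl(\frac{h_y+b_ys}{\tau_y},\frac{h_z+b_zs}{\tau_z}\Bigr)\leq g\Bigl(\frac{b_ys}{\tau_y},\frac{b_zs}{\tau_z}\Bigr)=:\psi(s).
\]
The function $\psi$ is nonincreasing for $s\geq 0$. Hence
\[
\EE[\psi(Y_x)\mid Y_x>h_x]\leq\EE[\psi(Y_x)\mid Y_x>0]=\PP(Y_yY_z<0\mid Y_x>0).
\]
By the symmetry $Y\mapsto -Y$, the last probability equals $\PP(Y_yY_z<0)=\beta_{yz}/\pi$. Averaging over $X_u$ and $X_v$ proves \eqref{eq:exactlyone}.
\end{proof}

We can now estimate the effect of an entire sequence of operations.

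\begin{thm}\label{thm:surgery}
Let $\Delta$ be connected and admissible. Let $\Delta'$ be obtained from $\Delta$ by a sequence of operations, each performed at a gap $W$ of the current complex with $\rho(W)\leq 1$. Then
\[
\kappa(\Delta)\geq\bar\kappa(\Delta')-2\sum_{U}\alpha(U),
\]
where the sum runs over the components $\partial U$ of $\Delta'$ that are boundaries of $4$-simplices.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:operations}, at each stage of the sequence a clique of $\Delta$ is in one of three states:
\begin{itemize}
\item[(a)] it has exactly one lift, which is not a face;
\item[(b)] it has at least one lift, and all of its lifts are faces;
\item[(c)] it has no lift.
\end{itemize}
The states (b) and (c) are never left. Let $\cM$ and $\cW$ be the sets of cliques of $\Delta$ with three and four vertices, respectively, that pass from (a) to (b). The elements of $\cW$ correspond bijectively to the operations, and those of $\cM$ to the operations of type (O1). Every $W\in\cW$ has exactly two lifts in $\Delta'$, and each triangle of $W$ belongs either to $\Delta$ or to $\cM$.

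Let $r$ be the number of components of $\Delta'$. Let $h$ be the number of operations of type (O2) that do not create a new component. Then $|\cW|-|\cM|=r-1+h$, and Lemma~\ref{lem:operations}(3) gives
\[
\kappa(\Delta)=\bar\kappa(\Delta')+h+2\sum_{M\in\cM}\alpha(M)-2\sum_{W\in\cW}\alpha(W).
\]
So it is enough to prove that
\begin{equation}\label{eq:goal}
\sum_{W\in\cW}\alpha(W)\leq\sum_{M\in\cM}\alpha(M)+\frac h8+\sum_U\alpha(U).
\end{equation}

\smallskip
\noindent\emph{Step 1: a rank estimate.}
Let $H$ be the multigraph whose nodes are the components of $\Delta'$ and whose edge set is $\cW$, where $W$ joins the components that contain its two lifts. Each operation either adds a loop to this graph, or splits a node into two nodes joined by the new edge. Hence $H$ is connected. For a set $Z$ of nodes, the \emph{cut} $\delta Z$ is the set of edges with exactly one end in $Z$. We identify subsets of $\cW$ with vectors in $\FF_2^{\cW}$.

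Let $D:\FF_2^{\cW}\to\FF_2^{\cM}$ send $W$ to the sum of its triangles in $\cM$. If the operation at $W$ creates $M$, then $DW$ is the sum of $M$ and of triangles created earlier. Hence $D$ is surjective, and $\dim\ker D=r-1+h$.

Every cut lies in $\ker D$. Indeed, the sum of all tetrahedra of the components in $Z$ is a cycle mod $2$. Its projection to the complex of all cliques of $\Delta$ is a cycle, and it is the sum of $\delta Z$ and of some tetrahedra of $\Delta$. The latter contain no element of $\cM$, so $D(\delta Z)=0$.

The cuts form a space of dimension $r-1$, which therefore has codimension $h$ in $\ker D$. Let $\cY\subseteq\cW$, and let $k$ be the number of components of $H-\cY$. The cuts contained in $\cY$ form a space of dimension $k-1$. We conclude that
\begin{equation}\label{eq:rank}
\dim D(\FF_2^{\cY})\geq|\cY|-(k-1)-h .
\end{equation}

\smallskip
\noindent\emph{Step 2: small cuts.}
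Call a nonempty cut $\cQ$ \emph{small} if it has at most three elements and all of them are spherical. As $\Delta$ is admissible, a spherical $W\in\cW$ is not a gap of $\Delta$. It therefore has at least two triangles in $\cM$. If $W$ belongs to a small cut $\cQ$, then each of these triangles lies in another element of $\cQ$, because $D\cQ=0$. Two distinct elements of $\cW$ share at most one triangle. It follows that $|\cQ|=3$, and that each element has exactly two triangles in $\cM$, one shared with each of the other two elements. Thus we can write
\[
\cQ=\{uvxy,\ uvxz,\ uvyz\},\qquad uvx,\ uvy,\ uvz\in\cM,
\]
and the six other triangles of these three sets are faces of $\Delta$. Put $U_\cQ=uvxyz$.

Suppose that $U_\cQ$ is spherical. Then $uxyz$ and $vxyz$ are spherical and have three triangles in $\Delta$, so they are faces of $\Delta$. Hence every subset of $U_\cQ$ with three or four elements belongs to $\Delta$, $\cM$ or $\cW$. We claim that $U_\cQ$ has a lift at every stage. Given a lift at some stage, each of its triangles is either a face or the unique lift of an element of $\cM$. In both cases the triangle has a lift at the next stage, since elements of $\cM$ never enter state (c). The claim now follows from Lemma~\ref{lem:operations}(2).

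In $\Delta'$, all $4$-element subsets of the lift of $U_\cQ$ are faces, so they form a component of $\Delta'$. Moreover, $\cQ$ can be recovered from $U_\cQ$ as the family of its $4$-element subsets that are not in $\Delta$. Since $\alpha$ vanishes on cliques that are not spherical, we obtain
\begin{equation}\label{eq:small}
\sum_{\cQ\text{ small}}\alpha(U_\cQ)\leq\sum_U\alpha(U).
\end{equation}

\smallskip
\noindent\emph{Step 3: weights.}
For spherical $W\in\cW$ define
\[
m(W)=\min\{\alpha(M)\mid M\in\cM,\ M\subseteq W\},\qquad \lambda(W)=\frac{\alpha(W)}{m(W)}.
\]
By Lemma~\ref{lem:angles}(3), we have $0<m(W)\leq 1/8$ and $\lambda(W)\leq 1/2$. For a small cut $\cQ$ define
\[
m(\cQ)=\min_{W\in\cQ}m(W),\qquad d(\cQ)=\frac12\max\Bigl\{0,\ \sum_{W\in\cQ}\lambda(W)-1\Bigr\}\leq\frac14 .
\]
If we label the vertices so that $\alpha(uvx)\leq\alpha(uvy)\leq\alpha(uvz)$, then Lemma~\ref{lem:five} says that
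\begin{equation}\label{eq:defect}
d(\cQ)\,m(\cQ)\leq\alpha(U_\cQ).
\end{equation}

Fix $s\in(0,1/8]$. Let $\cW_s$ be the set of spherical $W\in\cW$ with $m(W)\geq s$, and let $\cM_s$ be the set of $M\in\cM$ with $\alpha(M)\geq s$. Let $k$ be the number of components of $H-\cW_s$. We claim that
\begin{equation}\label{eq:cuts}
\sum_{W\in\cW_s}(1-\lambda(W))\geq k-1-\sum_{\cQ\subseteq\cW_s\text{ small}}d(\cQ).
\end{equation}
This is clear for $k=1$. For $k\geq 2$, each component $Z$ of $H-\cW_s$ has a nonempty cut $\delta Z\subseteq\cW_s$. The number $\frac12\sum_{W\in\delta Z}(1-\lambda(W))$ is at least $1$ if $|\delta Z|\geq 4$, and at least $1-d(\delta Z)$ if $\delta Z$ is small. Every edge lies in at most two of these cuts, so the sum of these $k$ numbers is at most the left-hand side of \eqref{eq:cuts}. For $k=2$ this sum is at least $3/2$. For $k\geq 3$ the $k$ cuts are distinct, because $H$ is connected. In both cases \eqref{eq:cuts} follows.

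The map $D$ sends $\FF_2^{\cW_s}$ into $\FF_2^{\cM_s}$. Hence $|\cW_s|\leq|\cM_s|+(k-1)+h$ by \eqref{eq:rank}. Subtracting \eqref{eq:cuts}, we find
\[
\sum_{W\in\cW_s}\lambda(W)\leq|\cM_s|+h+\sum_{\cQ\subseteq\cW_s\text{ small}}d(\cQ).
\]
Integration over $s\in(0,1/8]$ gives
\[
\sum_{W\in\cW}\alpha(W)\leq\sum_{M\in\cM}\alpha(M)+\frac h8+\sum_{\cQ\text{ small}}d(\cQ)\,m(\cQ).
\]
Together with \eqref{eq:defect} and \eqref{eq:small}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\kappa(\Delta)\geq 0$ for every connected admissible $\Delta$. We use induction on the number $\nu(\Delta)$ of cliques that are not faces. By Lemma~\ref{lem:operations}(1) and (2), every operation decreases $\nu$.

By Lemma~\ref{lem:shrink}(1), we may assume that $\Delta$ is not the boundary of a $4$-simplex. Suppose first that $\Delta$ has no gaps. Then every clique with three vertices in a link $\link_\Delta(v)$ is a face of this link. A clique $W$ with four vertices in $\link_\Delta(v)$ would have all of its triangles in the link. Not being a gap, it would be a face of $\Delta$, and $\Delta$ would be the boundary of $W\cup\{v\}$. Hence all vertex links are flag. Lemma~\ref{lem:shrink}(2), Theorem~\ref{thm:flag} and \eqref{eq:gamma} now give $\kappa(\Delta)\geq\kappa_0(\Delta)\geq 0$.

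Suppose next that $\Delta$ has a gap. By Lemma~\ref{lem:shrink}(2), we may replace $\Delta$ by $\Delta_{t_0}$, so that some gap satisfies $\rho(W)=1$. Perform operations at gaps with $\rho(W)\leq 1$ for as long as there are any. After finitely many steps, and at least one, we reach a complex $\Delta'$ whose faces satisfy $\rho\leq 1$ and whose gaps satisfy $\rho>1$. Each component $P$ of $\Delta'$ is admissible and has $\nu(P)<\nu(\Delta)$. So $\kappa(P)\geq 0$ by induction, and $\kappa(P)\geq 2\alpha(U)$ if $P=\partial U$, by Lemma~\ref{lem:shrink}(1). Theorem~\ref{thm:surgery} implies that $\kappa(\Delta)\geq 0$.
\end{proof}

Since the hypotheses of both theorems are local, a nontrivial fundamental group leads to stronger bounds. We use the convention $1/\infty=0$.

\begin{cor}\label{cor:cover}
Under the assumptions of Theorem~\ref{thm:main} we have $\kappa(\Delta)\geq 1-1/|\pi_1(\Delta)|$. Under those of Theorem~\ref{thm:flag} we have $f_1(\Delta)\geq 5f_0(\Delta)-16/|\pi_1(\Delta)|$.
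\end{cor}

\begin{proof}
A connected $k$-sheeted covering $\widetilde\Delta$ of $\Delta$ satisfies the assumptions of Theorem~\ref{thm:main}. Hence $0\leq\kappa(\widetilde\Delta)=1+k(\kappa(\Delta)-1)$. If $\pi_1(\Delta)$ is finite, we take the universal covering. Otherwise $k$ can be chosen arbitrarily large, because fundamental groups of closed $3$-manifolds are residually finite. This is a theorem of Hempel combined with geometrization; see \cite{AFW}. The second statement follows in the same way from Theorem~\ref{thm:flag}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} can be read as a bound on the volume of $\Delta$. A spherical tetrahedron $F$ with dihedral angles $\theta_{e,F}$ satisfies
\[
\Vol(F)+2\pi^2\alpha(F)+\frac12\sum_{e\subseteq F}\ell_e(\pi-\theta_{e,F})=\pi^2
\]
(see \cite{Milnor}). Summing over all facets and using Lemma~\ref{lem:angles}(1) and (2), one finds that $\kappa(\Delta)\geq 0$ is equivalent to
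\begin{equation}\label{eq:volume}
\Vol(\Delta)\leq 2\pi^2+\frac12\sum_e\ell_e(\theta_e-2\pi),
\end{equation}
where $\theta_e$ is the cone angle around the edge $e$.
\end{rem}

Our operations use that a $3$-cycle separates a vertex link, which is special to dimension three. This leaves the following problem.

\begin{prob}
Prove Conjecture~\ref{conj:CD} for triangulations with long edges when $n\geq 3$.
\end{prob}

In dimension three, we do not know whether the assumption on the edge lengths is needed. A positive answer to the next question would settle Conjecture~\ref{conj:CD} for $n=2$.

\begin{ques}
Does \eqref{eq:volume} hold for every locally CAT(1) piecewise spherical metric on a closed connected $3$-manifold?
\end{ques}

\end{document}
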